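\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[vmargin=35mm,hmargin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hA}{\widehat{\mc{A}}}
\newcommand{\hC}{\widehat{\mc{C}}}
\newcommand{\hT}{\widehat{T}_N^{\,*}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{A Monotone Finite Range Decomposition\\ for Gradient Gaussian Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz proved that the covariances of gradient Gaussian vector fields on $(\Z/L^N\Z)^d$ have a
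finite range decomposition which is bounded from above and below in Fourier space, and whose
derivatives with respect to the coefficients decay faster than the kernels themselves.
We give a short, self-contained proof of this theorem with improved dependence on $L$.
We expand the Green's function in one explicit series, a Richardson iteration whose steps are
averages over boxes. Each term of the series is a decreasing function of the elliptic operator.
This gives positivity, and it reduces all estimates to scalar ones.
\end{abstract}
{\small{\bf keywords:} Gradient Gaussian field, finite range decomposition, Richardson iteration,
renormalisation}

\section{Introduction}

Let $\xi$ be a centred, translation invariant Gaussian field on the torus $T_N=(\Z/L^N\Z)^d$.
A finite range decomposition represents $\xi$ as a sum of independent Gaussian fields $\xi_k$ whose
gradients are uncorrelated beyond a distance of order $L^k$. For the covariance this means
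$\ms{C}=\sum_k\ms{C}_k$, where $\ms{C}_k$ is positive and has a kernel that is constant outside a cube
of side $L^k$. We treat vector valued gradient fields, for which $\ms{C}$ is the inverse of an elliptic
difference operator $\ms{A}$ with constant coefficients $A$. The operator may be anisotropic and may
contain terms of higher order.

Hainzl and Seiringer \cite{HS} expanded radial functions in tent functions. On the lattice, Brydges,
Guadagni, and Mitter \cite{BGM} decomposed the Green's function of the Laplacian by averaging Poisson
kernels. Their method was generalised by Brydges and Talarczyk \cite{BT} and carried over to discrete
elliptic systems by Adams, Koteck\'y, and M\"uller \cite{AKM}, who also obtained analyticity in $A$.
Bauerschmidt \cite{Bau} found a simpler approach through the wave equation and Chebyshev polynomials,
which was developed further in \cite{BPR,Sch}. Building on it, Buchholz \cite{Buc} constructed a
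decomposition with lower bounds for all Fourier modes and with faster decay of the $A$-derivatives.
These two properties make integration over $\xi_k$ smooth in $A$ without loss of regularity, and the
result is an input to the renormalisation group analysis of non-convex gradient models
\cite{ABKM,Hil}.

Our aim is a simpler proof of Buchholz's theorem. The only proof we know of is the one in \cite{Buc}.
It starts from Bauerschmidt's polynomials, proves a lower bound for them, and differentiates them at
matrix arguments by means of divided differences. It then builds an intermediate decomposition with
two-sided bounds and combines three copies of it, using a small constant to keep the result positive.
We work instead with the telescoping series
\begin{equation}\label{eq:intro}
 \ms{A}^{-1}=\sum_{t\geq1}g_t\,(1-g_1\ms{A})\cdots(1-g_{t-1}\ms{A}),
\end{equation}
where the $g_t$ are multiples of box averages, independent of $A$, such that
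$0\leq g_t\ms{A}\leq1$. The range of a term is found by adding the ranges of its factors.
Derivatives in $A$ are bounded by the triangle inequality and Cauchy's estimate.
Every term decreases when the eigenvalues of $\ms{A}$ increase, so the corresponding term for a
multiple of the Laplacian can be subtracted without any estimate. No result on finite range
decompositions is used.

Several ingredients have earlier sources. The idea of subtracting a reference decomposition and
adding it back with geometric weights over the scales is due to Buchholz \cite[Section~3]{Buc}.
Telescoping products of local operators underlie \cite{BT,AKM}, where the factors come from local
Dirichlet problems, and complex coefficients are used in \cite{AKM}. The series \eqref{eq:intro} is a
preconditioned Richardson iteration \cite{Ric}. The order in which we use the box sizes resembles a
multigrid cycle \cite{Hac} and follows the same $2$-adic pattern as the step sizes in \cite{AP}.
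What appears to be new is that such an iteration gives a finite range decomposition with sharp
scaling, and the use of its monotonicity.

Section~\ref{sec:setting} fixes the setting and states the theorem. Section~\ref{sec:construction}
contains the whole proof.

Notation: Inequalities between Hermitian matrices are meant as quadratic forms, scalars stand for
multiples of the identity, and $\norm{\cdot}$ is the operator norm. The positive constants $c,C$ may
change from line to line. They depend on the parameters $d,R,\omega_0,\Omega_0$ introduced below, and
on further parameters where we say so, but never on $L,N,k,p$, or $A$.

\section{Setting and Main Result}\label{sec:setting}

We use the setting of \cite{Buc}. Let $d\geq2$, $m\geq1$, $N\geq1$, and let $L>3$ be odd.
By $\mc{X}_N$ we denote the space of fields $\varphi:T_N\to\R^m$ with mean zero, and
$\nabla_\nu\varphi(x)=\varphi(x+e_\nu)-\varphi(x)$. Let $\mc{M}\subset\mathbb{N}_0^d\setminus\{0\}$ be a
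finite set of multiindices containing $e_1,\ldots,e_d$, and put
$R=\max_{\alpha\in\mc{M}}|\alpha|_\infty$ and $\mc{G}=(\R^m)^{\mc{M}}$. For $z\in\mc{G}$ let
$z^\nabla=(z_{e_1},\ldots,z_{e_d})$. Given $0<\omega_0<\Omega_0$, the set
$\mc{L}=\mc{L}(\mc{G},\omega_0,\Omega_0)$ consists of the symmetric maps $A:\mc{G}\to\mc{G}$ with
\begin{equation}\label{eq:class}
 (z,Az)\geq\omega_0|z^\nabla|^2\quad\text{for all }z\in\mc{G},\qquad \norm{A}\leq\Omega_0 .
\end{equation}
For $A\in\mc{L}$ the operator
$\ms{A}=\sum_{\alpha,\beta\in\mc{M}}(\nabla^\alpha)^*A_{\alpha\beta}\nabla^\beta$ is invertible on
$\mc{X}_N$. The covariance to be decomposed is $\ms{C}_A=\ms{A}^{-1}$.

Let $\hT$ be the set of non-zero points of $(2\pi L^{-N}\Z)^d\cap[-\pi,\pi]^d$. A translation invariant
operator $\ms{C}$ on $\mc{X}_N$ is the convolution with a unique matrix valued kernel $\mc{C}$ of mean
zero. The kernel and its Fourier transform $\hC$, the symbol, are related by
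\begin{equation}\label{eq:inversion}
 \mc{C}(x)=L^{-Nd}\sum_{p\in\hT}e^{\ii p\cdot x}\,\hC(p),\qquad\text{so that}\qquad
 \norm{\nabla^\alpha\mc{C}(x)}\leq L^{-Nd}\sum_{p\in\hT}|p|^{|\alpha|}\norm{\hC(p)} .
\end{equation}
Here $|\alpha|=|\alpha|_1$. The degree of a trigonometric polynomial $\sum_yP_ye^{-\ii p\cdot y}$ is the
largest $|y|_\infty$ that occurs in it.

Put $q_\nu(p)=e^{\ii p_\nu}-1$ and $\sigma(p)=|q(p)|^2$. Then $\sigma$ is the symbol of $-\Delta$, and
$\frac4{\pi^2}|p|^2\leq\sigma(p)\leq|p|^2$. The symbol of $\ms{A}$ is
\[
 \hA_A(p)=V(p)^*A\,V(p),\qquad\text{where } V(p)a=(q(p)^\alpha a)_{\alpha\in\mc{M}}
 \text{ for }a\in\mathbb{C}^m .
\]
It is Hermitian, linear in $A$, and zero at $p=0$, and it is a trigonometric polynomial of degree at
most $R$ with real coefficients. Since $|q_\nu|\leq2$ and $0\notin\mc{M}$, we have
$\norm{V}^2\leq K\sigma$ with $K=(R+1)^d4^{dR}$. The inequality in \eqref{eq:class} extends to complex
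$z$. Hence, with $\Omega=K\Omega_0$,
\begin{equation}\label{eq:elliptic}
 \omega_0\sigma\leq\hA_A\leq\Omega\sigma\quad\text{for }A\in\mc{L},\qquad\qquad
 \norm{\hA_{\dot A}}\leq K\sigma\quad\text{for }\norm{\dot A}\leq1 .
\end{equation}
We write $\partial^\ell$ for $\frac{\mathrm{d}^\ell}{\mathrm{d}s^\ell}\big|_{s=0}$ along $A+s\dot A$, where
$\dot A$ is any symmetric map with $\norm{\dot A}\leq1$. All bounds are uniform in $\dot A$.

Because $|p|\geq2\pi L^{-N}$ on $\hT$, this set is partitioned by the annuli
\[
 \bs{A}_0=\{p\in\hT:|p|>L^{-1}\},\qquad
 \bs{A}_j=\{p\in\hT:L^{-j-1}<|p|\leq L^{-j}\},\quad1\leq j\leq N-1 .
\]
For integers $n,\tilde n$ and $p\in\bs{A}_j$ we abbreviate
\begin{equation}\label{eq:weights}
 w_{k,n}(p)=\begin{cases}L^{2j}L^{-(k-j)(d-1+n)}&\text{if }j<k,\\ L^{2k}&\text{if }j\geq k,\end{cases}
 \qquad
 \Lambda_k(p)=\begin{cases}L^{2(d+\tilde n)}&\text{if }j<k,\\ 1&\text{if }j\geq k.\end{cases}
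\end{equation}

\begin{theorem}\label{thm:main}
Let $0\leq n<\tilde n$ be integers. For $A\in\mc{L}$ there are positive, translation invariant operators
$\ms{C}_{A,k}$ on $\mc{X}_N$ with $\ms{C}_A=\sum_{k=1}^{N+1}\ms{C}_{A,k}$ and the following properties.
\begin{enumerate}
\item[(i)] The map $A\mapsto\mc{C}_{A,k}$ is a polynomial for $k\leq N$ and real analytic for $k=N+1$.
Apart from the lattice and the index $k$, its definition involves only $R$, $\Omega_0$, and $n$.
For $k\leq N$ there is a matrix $M_k\leq0$, independent of $A$, such that
\begin{equation}\label{eq:range}
 \mc{C}_{A,k}(x)=M_k\qquad\text{for }|x|_\infty\geq L^k/2 .
\end{equation}
\item[(ii)] For $|\alpha|\leq n$ and $\ell\geq0$,
\begin{equation}\label{eq:realspace}
 \sup_{x\in T_N}\norm{\nabla^\alpha\partial^\ell\mc{C}_{A,k}(x)}\leq
 \begin{cases}C(\alpha,\ell)\,L^{-(k-1)(d-2+|\alpha|)}&\text{if }d+|\alpha|>2,\\
 C(\alpha,\ell)\ln L&\text{if }d+|\alpha|=2,\end{cases}
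\end{equation}
where $C(\alpha,\ell)$ does not depend on $n$ or $\tilde n$.
\item[(iii)] For $p\in\hT$ and $\ell\geq1$,
\begin{align}
 \hC_{A,k}(p)&\geq c(\tilde n)\,w_{k,n}(p),\label{eq:lower}\\
 \norm{\hC_{A,k}(p)}&\leq C(\tilde n)\,\Lambda_k(p)\,w_{k,n}(p),\label{eq:upper}\\
 \norm{\partial^\ell\hC_{A,k}(p)}&\leq C(\tilde n,\ell)\,\Lambda_k(p)\,w_{k,\tilde n}(p).\label{eq:deriv}
\end{align}
Consequently, for $p\in\bs{A}_j$,
\begin{equation}\label{eq:quotient}
 \norm{\partial^\ell\hC_{A,k}(p)}\,\norm{\hC_{A,k}(p)^{-1}}\leq
 \begin{cases}\Xi(\tilde n,\ell)\,L^{2(d+\tilde n)}L^{(k-j)(n-\tilde n)}&\text{if }j<k,\\
 \Xi(\tilde n,\ell)&\text{if }j\geq k.\end{cases}
\end{equation}
\end{enumerate}
None of the constants depends on $L$, $N$, or $k$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item This contains the main theorem of \cite{Buc} (Theorem~2.4 in the arXiv version). There the lower
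bound \eqref{eq:lower} has an additional factor $L^{-2(d+\tilde n)-1}$, the bounds \eqref{eq:upper} and
\eqref{eq:deriv} have an additional factor $L$ for $j<k$, and \eqref{eq:quotient} is weaker accordingly.
The constant in \eqref{eq:realspace} is written there as three times an unspecified constant that is
independent of $n$ and $\tilde n$.
\item Our decomposition does not depend on $\tilde n$, so one family satisfies \eqref{eq:deriv} for all
$\tilde n>n$. In fact the derivatives decay like a stretched exponential, see \eqref{eq:Fupper}.
\item The proof only needs $d-1+n\geq1$, so it also covers $2-d\leq n<0$. For smaller $n$ no such theorem
can hold, because the sum over $k$ of the lower bounds is unbounded in $N$.
\end{enumerate}
\end{remark}

We recall from \cite{Buc} what these bounds are for. The derivative of a Gaussian expectation with
respect to its covariance $\ms{C}$ is controlled by the Hilbert--Schmidt norm of
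$\ms{C}^{-1/2}(\partial\ms{C})\ms{C}^{-1/2}$. For $\ms{C}=\ms{C}_{A,N}$, the estimate \eqref{eq:quotient}
bounds the square of this norm by an $N$-independent multiple of $\sum_{j<N}L^{(N-j)(d+2n-2\tilde n)}$.
The sum stays bounded if $\tilde n-n>d/2$. Smaller scales are handled by a localisation argument in
\cite[Section~4]{Buc}.

\section{Construction of the Finite Range Decomposition}\label{sec:construction}

We first explain the choice of the steps in \eqref{eq:intro}. A step that averages over a box of side $b$
damps the modes $|p|\approx1/b$ by a fixed factor and adds about $b$ to the range. Small boxes are cheap,
so we use them often. Let
\[
 b_t=4^r\quad\text{if $t$ is an odd multiple of }2^r,\qquad\text{that is,}\qquad
 (b_t)_{t\geq1}=(1,4,1,16,1,4,1,64,\ldots).
\]
Among the first $t$ steps the side $b$ occurs about $t/\sqrt b$ times, which will give rapid decay.
Yet the total range is comparable to the largest side used, since
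\begin{equation}\label{eq:sumb}
 \sum_{u\leq t}b_u\leq\sum_{r:\,2^r\leq t}4^r\,\frac{t}{2^r}<2t^2 .
\end{equation}

The symbol of step $t$ is a multiple of a product of Fej\'er kernels,
\[
 g_t(p)=\frac{b_t^2}{4d\Omega}\prod_{\nu=1}^d\Big|\frac1{b_t}\sum_{y=0}^{b_t-1}e^{\ii yp_\nu}\Big|^2 .
\]
It is a trigonometric polynomial of degree $b_t-1$ with real coefficients, and $g_1=1/(4d\Omega)$.
The $\nu$-th factor equals $|e^{\ii b_tp_\nu}-1|^2/(b_t^2|q_\nu|^2)$. It is at most
$\min(1,4b_t^{-2}|q_\nu|^{-2})$, and it is at least $4/\pi^2$ if $b_t|p_\nu|\leq\pi$. In particular
$|q_\nu|^2g_t\leq1/(d\Omega)$ for each $\nu$. Therefore
\begin{equation}\label{eq:g}
 0\leq g_t\leq\frac{b_t^2}{4d\Omega},\qquad\quad g_t\,\Omega\sigma\leq1,\qquad\quad
 g_t\geq c\,b_t^2\quad\text{if }b_t|p|_\infty\leq\pi .
\end{equation}

Next we cut the series into blocks. For $1\leq k\leq N$ let $t_k$ be the largest power of two with
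$4Rt_k^2\leq L^k$, and let $t_k=1$ if $L^k<4R$. Put $t_0=0$ and $t_{N+1}=\infty$. Since $L\geq4$, for
$1\leq k\leq N$ we have
\begin{equation}\label{eq:tk}
 \frac{L^k}{16R}<t_k^2\leq\frac{L^k}2,\qquad\text{and}\qquad t_{k-1}<t_k\quad\text{if }L^k\geq16R .
\end{equation}
For a number or an $m\times m$ matrix $X$ we define, suppressing the argument $p$ of $g_t$,
\begin{equation}\label{eq:F}
 \Pi_t(X)=\prod_{u=1}^t(1-g_uX),\qquad\quad F_k(X)=\sum_{t_{k-1}<t\leq t_k}g_t\,\Pi_{t-1}(X),
 \qquad1\leq k\leq N+1 .
\end{equation}
Empty products are $1$ and empty sums are $0$. The next proposition says that the $F_k(\hA_A)$ form a
finite range decomposition which dominates that of $-\Omega\Delta$ scale by scale.

\begin{proposition}\label{prop:F}
There are constants $\gamma,\delta>0$ such that the following holds for $A\in\mc{L}$, $p\in\hT$, and
$1\leq k\leq N+1$.
\begin{enumerate}
\item[(a)] We have $\sum_kF_k(\hA_A)=\hA_A^{-1}$ and $F_{N+1}(\hA_A)=\Pi_{t_N}(\hA_A)\hA_A^{-1}$, and
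\begin{equation}\label{eq:monotone}
 F_k(\hA_A)\geq F_k(\Omega\sigma)\geq0 .
\end{equation}
\item[(b)] For $k\leq N$, both $F_k(\hA_A)$ and $F_k(\Omega\sigma)$ are trigonometric polynomials in $p$
of degree less than $L^k/2$ with real coefficients.
\item[(c)] For all $\ell\geq0$,
\begin{equation}\label{eq:Fupper}
 \norm{\partial^\ell F_k(\hA_A)}\leq C\,\ell!\,\delta^{-\ell}\,h_k(p),\qquad
 h_k(p)=\min(L^{2k},|p|^{-2})\,e^{-\gamma\sqrt{L^{k-1}|p|}} .
\end{equation}
\item[(d)] We have $F_1(\Omega\sigma)\geq c$. If $L^k\geq16R$ and $|p|\leq L^{-k}$, then
$F_k(\Omega\sigma)\geq cL^{2k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $p\in\hT$ and put $\mu=\omega_0\sigma/2$. For $\lambda\in[\mu,\Omega\sigma]$ all factors
$1-g_u\lambda$ lie in $[0,1]$ by \eqref{eq:g}, and they are non-increasing in $\lambda$.
Let $r\geq0$ be maximal with $4^r|p|_\infty\leq\pi$. If $b_u=4^r$, then $b_u|p|_\infty>\pi/4$, and
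\eqref{eq:g} gives $g_u\mu\geq c\,b_u^2|p|^2\geq c$. The number of such $u\leq t$ is at least
$2^{-r-1}t-1\geq ct\sqrt{|p|}-1$. Hence
\begin{equation}\label{eq:decay}
 0\leq\Pi_t(\lambda)\leq\Pi_t(\mu)\leq Ce^{-ct\sqrt{|p|}}\qquad\text{for }\lambda\in[\mu,\Omega\sigma].
\end{equation}

(a) Since $\lambda g_t\Pi_{t-1}(\lambda)=\Pi_{t-1}(\lambda)-\Pi_t(\lambda)$ and $\Pi_t(\lambda)\to0$,
\begin{equation}\label{eq:telescope}
 \sum_{t>v}g_t\,\Pi_{t-1}(\lambda)=\frac{\Pi_v(\lambda)}{\lambda}\qquad
 \text{for }v\geq0\text{ and }\lambda\in[\mu,\Omega\sigma].
\end{equation}
On this interval every term of the series, and thus every $F_k$, is non-negative and non-increasing.
By \eqref{eq:elliptic} the interval contains the eigenvalues of $\hA_A$. Diagonalising $\hA_A$ gives (a).

(b) By \eqref{eq:sumb}, term number $t$ has degree at most
$\sum_{u\leq t}(b_u-1+R)\leq R\sum_{u\leq t}b_u<2Rt^2$. If $t_k\geq2$, then $2Rt_k^2\leq L^k/2$.
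If $t_k=1$, then $F_k$ is the constant $g_1$ or $0$.

(c) Let $\delta=\omega_0/(2K)$ and $X=\hA_A+s\hA_{\dot A}$ with $s\in\mathbb{C}$, $|s|\leq\delta$.
By \eqref{eq:elliptic} and \eqref{eq:g} we have $0\leq1-g_u\hA_A\leq1-g_u\omega_0\sigma$, and so
\[
 \norm{1-g_uX}\leq1-g_u\omega_0\sigma+g_u\delta K\sigma=1-g_u\mu .
\]
Thus the sum defining $F_k(X)$ is dominated term by term by the one defining $F_k(\mu)$. It is
holomorphic in $s$, and Cauchy's estimate gives
$\norm{\partial^\ell F_k(\hA_A)}\leq\ell!\,\delta^{-\ell}F_k(\mu)$.

It remains to show $F_k(\mu)\leq Ch_k$. From \eqref{eq:telescope}, \eqref{eq:decay}, and \eqref{eq:tk}
we get, for a suitable $\gamma>0$,
\[
 F_k(\mu)\leq\frac{\Pi_{t_{k-1}}(\mu)}{\mu}\leq C|p|^{-2}e^{-\gamma\sqrt{L^{k-1}|p|}} .
\]
For $k=1$ the last step holds because $|p|\leq\pi\sqrt d$. This settles the case $|p|\geq L^{-k}$.
If $|p|<L^{-k}$, then $k\leq N$ and $h_k\geq e^{-\gamma}L^{2k}$. In this case \eqref{eq:g},
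\eqref{eq:sumb}, and \eqref{eq:tk} give
\begin{equation}\label{eq:sumg}
 F_k(\mu)\leq\sum_{u\leq t_k}g_u\leq\frac1{4d\Omega}\Big(\sum_{u\leq t_k}b_u\Big)^2
 \leq\frac{L^{2k}}{4d\Omega}.
\end{equation}

(d) The first claim follows from $F_1(\Omega\sigma)\geq g_1$. In the second we have $k\leq N$, and by
\eqref{eq:tk} the sum $F_k$ contains the term $t=t_k$. For this term $b_t=t_k^2$ lies between
$L^k/(16R)$ and $|p|^{-1}$, so $g_t\geq cL^{2k}$ by \eqref{eq:g}. By the bound on $\sum g_u$ in
\eqref{eq:sumg},
\[
 \Pi_{t-1}(\Omega\sigma)\geq1-\Omega\sigma\sum_{u\leq t_k}g_u\geq1-\frac{|p|^2L^{2k}}{4d}\geq\frac12 .
 \qedhere
\]
\end{proof}

To obtain a lower bound at all frequencies, we remove the $A$-independent part $F_i(\Omega\sigma)$ from
scale $i$ and spread it geometrically over the scales $k\geq i$, following \cite{Buc}.
By \eqref{eq:monotone}, what is left behind is non-negative.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
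Let $\eta=L^{-(d-1+n)}\leq1/L$. For $1\leq i\leq k$ put $\theta_{k,i}=(1-\eta)\eta^{k-i}$ if $k\leq N$,
and $\theta_{N+1,i}=\eta^{N+1-i}$. We define
\begin{equation}\label{eq:def}
 \hC_{A,k}=F_k(\hA_A)-F_k(\Omega\sigma)+\sum_{i=1}^k\theta_{k,i}\,F_i(\Omega\sigma).
\end{equation}
Since $\sum_{k=i}^{N+1}\theta_{k,i}=1$, these symbols add up to $\hA_A^{-1}$. The bounds
$\frac12\eta^{k-i}\leq\theta_{k,i}\leq\eta^{k-i}$ and \eqref{eq:monotone} give
\begin{equation}\label{eq:sandwich}
 \frac12\sum_{i=1}^k\eta^{k-i}F_i(\Omega\sigma)\;\leq\;\hC_{A,k}\;\leq\;
 2\sum_{i=1}^k\eta^{k-i}F_i(\hA_A).
\end{equation}
In particular $\hC_{A,k}$ is positive. Only the first term in \eqref{eq:def} depends on $A$, so
\eqref{eq:Fupper} yields
\begin{equation}\label{eq:majorant}
 \norm{\hC_{A,k}}\leq C\sum_{i=1}^k\eta^{k-i}h_i,\qquad\quad
 \norm{\partial^\ell\hC_{A,k}}\leq C(\ell)\,h_k\quad\text{for }\ell\geq1 ,
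\end{equation}
with constants independent of $n$ and $\tilde n$.

\emph{Finite range.}
The symbol \eqref{eq:def} is polynomial in $A$ for $k\leq N$. For $k=N+1$ it is rational and regular on
$\mc{L}$ by Proposition~\ref{prop:F}(a). For $k\leq N$ it is, by Proposition~\ref{prop:F}(b), the
restriction to $\hT$ of a trigonometric polynomial $P(p)=\sum_{|y|_\infty<L^k/2}P_ye^{-\ii p\cdot y}$ with
real coefficients. So these kernels are real, and by subtraction so is the last one.
By \eqref{eq:inversion}, $\mc{C}_{A,k}(x)=P_x-L^{-Nd}P(0)$, which is \eqref{eq:range} with
$M_k=-L^{-Nd}P(0)$. Both $\hA_A$ and $\sigma$ vanish at $p=0$. Hence
$P(0)=\sum_i\theta_{k,i}\sum_{t_{i-1}<t\leq t_i}g_t(0)$ is non-negative and independent of $A$.
This proves (i).

\emph{Lower bound.}
Let $p\in\bs{A}_j$ and $J=\min(j,k)$, so that $w_{k,n}(p)=L^{2J}\eta^{k-J}$. We keep a single term on the
left of \eqref{eq:sandwich} and apply Proposition~\ref{prop:F}(d). If $L^J\geq16R$, then $J\geq1$ and
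$|p|\leq L^{-J}$, and the term $i=J$ is at least $c\,w_{k,n}(p)$. Otherwise the term $i=1$ is at least
\[
 c\,\eta^k=c\,L^{-J(d+1+n)}\,w_{k,n}(p)\geq c\,(16R)^{-(d+1+\tilde n)}\,w_{k,n}(p).
\]
This proves \eqref{eq:lower}.

\emph{Upper bounds in Fourier space.}
Let again $p\in\bs{A}_j$. We always have $h_i\leq L^{2i}$. For $i>j$ we use
$e^{-\gamma\sqrt x}\leq C(\tilde n)x^{-(d-1+\tilde n)}$ and $|p|>L^{-j-1}$ to get
\begin{equation}\label{eq:hi}
 h_i(p)\leq C(\tilde n)\,L^{2(d+\tilde n)}\,L^{2j}L^{-(i-j)(d-1+\tilde n)} .
\end{equation}
With $i=k$, these two bounds and \eqref{eq:majorant} give \eqref{eq:deriv}. In the sum in
\eqref{eq:majorant}, the terms $i\leq J$ contribute at most
$\sum_{i\leq J}\eta^{k-i}L^{2i}\leq2w_{k,n}(p)$. Further terms occur only if $j<k$, and by \eqref{eq:hi}
they contribute at most
\[
 C(\tilde n)\,L^{2(d+\tilde n)}\,w_{k,n}(p)\sum_{i>j}L^{-(i-j)(\tilde n-n)} .
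\]
The last series is less than $1$, so \eqref{eq:upper} follows. Dividing \eqref{eq:deriv} by the lower
bound in \eqref{eq:lower} gives \eqref{eq:quotient}.

\emph{Bounds in real space.}
Put $\kappa=d-2+|\alpha|$. For every $\rho>0$, at most $(\rho L^N)^d$ points of $\hT$ satisfy
$|p|\leq\rho$. Indeed, with $a=\rho L^N/(2\pi)$ there are none if $a<1$ and at most $(3a)^d$ otherwise.
Splitting $\hT$ into the shells $2^r<L^{i-1}|p|\leq2^{r+1}$, $r\in\Z$, we obtain
\[
 L^{-Nd}\sum_{p\in\hT}|p|^{|\alpha|}h_i(p)\leq2^{d+|\alpha|}\,L^{-(i-1)\kappa}
 \sum_{r\in\Z}2^{r\kappa}\min(4^rL^2,1)\,e^{-\gamma2^{r/2}} .
\]
If $\kappa\geq1$, the sum over $r$ is at most $C(\alpha)$. If $\kappa=0$, it is at most $C\ln L$, because
the terms with $2^r<1/L$ or $r>0$ have a bounded sum, and each of the remaining $O(\ln L)$ terms is at
most $1$. For $|\alpha|\leq n$ we have $\eta L^\kappa\leq1/L$, and hence
\[
 \sum_{i=1}^k\eta^{k-i}L^{-(i-1)\kappa}\leq2L^{-(k-1)\kappa}.
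\]
Inserting \eqref{eq:majorant} into \eqref{eq:inversion} now gives \eqref{eq:realspace}, with constants
that do not involve $n$ or $\tilde n$.
\end{proof}

\end{document}
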